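# The $H_0$ tension: what would an emerging vacuum energy do to cosmic structure?

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been suggested that the Early and Late values of the Hubble constant differ because a boson of about 3 meV added vacuum energy after recombination. I replace the underlying estimate with sharp bounds, valid for any time dependence of the new energy, and extend them to the growth of structure. The tool is a comparison theorem: at fixed early Universe and fixed distance to last scattering, a smooth dark energy that shortens all distances increases the growth of perturbations and the CMB lensing power at every multipole. Among the rising histories through a given set of distances, a staircase minimizes the total rise, the growth and the lensing at once. For non-monotonic histories with bounded density I find the exact range of the growth factor. To reach $H_0\simeq73$ km s$^{-1}$ Mpc$^{-1}$ without raising $\sigma_8$, smooth dark energy must once have exceeded twice its Late density, and three times that density if it was never negative.

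## 1. Introduction

The distance ladder gives a "Late" Hubble constant $H_{0,L}=73.50\pm0.81$ km s$^{-1}$ Mpc$^{-1}$. The cosmic microwave background (CMB), interpreted with ΛCDM, gives an "Early" value $H_{0,E}=67.24\pm0.35$ km s$^{-1}$ Mpc$^{-1}$ [1]. Cerdonio [2] attributed the difference to a rise of the vacuum energy density,

(1) $\quad\Delta\rho_v=\dfrac{3}{8\pi G}\left(H_{0,L}^2-H_{0,E}^2\right),$

and converted this into the mass of a new boson, possibly an axion. Eq (1) subtracts two separate ΛCDM fits. It does not require that a single expansion history reproduce both the ladder distances and the distance to last scattering, and it says nothing about perturbations.

Much has since been learned about the background. Lewis and Chamberlain [3] proved that dark energy obeying the null energy condition can only lengthen distances and lower $H_0$ at fixed CMB acoustic scale. Baryon acoustic oscillations (BAO) and supernovae leave little room for late solutions of other kinds [4,5].

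Less is known about perturbations. The strongest general statement I am aware of is due to Heisenberg, Villarrubia-Rojo and Zosso [6]. To first order in the departure from ΛCDM, they found that raising $H_0$ while lowering the clustering amplitude $\sigma_8$ requires the equation of state to cross $w=-1$. That condition fixes neither the direction nor the size of the crossing. Other results on growth are numerical or concern particular models [7,8].

Here I obtain bounds that need no expansion about ΛCDM. I start from the growth equation written in terms of distance, which Alam, Sahni and Starobinsky used for reconstruction [9]. In that form the equation preserves order, so distance measurements bound growth and lensing, and the extremal histories can be written down. This corrects eq (1), carries the inequalities of [3] over to perturbations, and supplies the direction and size missing from [6].

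## 2. The bounds

I consider a flat Universe which agrees with the Early ΛCDM model, labeled E, up to last scattering. I put $y=1+z=1/a$ and $c=1$. Densities are in units of the present matter density $\rho_{m0}$ of the Early model, and rates are in units of $(8\pi G\rho_{m0}/3)^{1/2}$. The expansion rate and the comoving distance are

(2) $\quad H^2=M(y)+v(y),\qquad \chi(y)=\displaystyle\int_1^y\frac{dy'}{H(y')}.$

Here $M$ is $y^3$ plus the radiation density, and $v$ is the dark energy density. In the Early model $v$ is a constant $\lambda$.

A *history* is a piecewise continuous function $v$, of either sign, for which $H^2$ stays bounded away from zero. Values at jumps are disregarded. The acoustic scale fixes the distance to last scattering, so every history must have the same $\chi(y_*)=\chi_*$. The conformal time since last scattering, $\tau=\chi_*-\chi$, therefore covers the same interval in all of them.

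Until Theorem 5, matter is conserved and the other components do not cluster. The linear density contrast then obeys $\ddot\delta+2H\dot\delta=\frac32y^3\delta$. I introduce $p=a^2\dot\delta$, which measures the peculiar velocity. With a prime for $d/d\tau$, the equation becomes [9]

(3) $\quad\delta'=y\,p,\qquad p'=\tfrac32\,\delta .$

The initial values $\delta_*>0$ and $p_*\ge0$ are common to all histories, and may depend on the wavenumber. In linear theory and the Limber approximation, the lensing convergence of sources at distance $\chi_s$ has the spectrum [10]

(4) $\quad C_\ell=\dfrac94\displaystyle\int_0^{\chi_s}d\chi\,\Big(1-\frac{\chi}{\chi_s}\Big)^2\Big(\frac{y\,\delta}{\delta_*}\Big)^2P_*\Big(\frac{\ell+1/2}{\chi}\Big),$

where $P_*$ is the matter power spectrum at last scattering. For the CMB, $\chi_s=\chi_*$.

**Theorem 1 (comparison).** *Let two histories satisfy $\chi_A(y)\le\chi_B(y)$ for all $y$. Then $\delta_A\ge\delta_B$ and $p_A\ge p_B$ at every redshift, and $C_\ell^A\ge C_\ell^B$ for every $\ell$ and $\chi_s$. If the histories differ, the inequalities are strict for the present values of $\delta$ and $p$, and for CMB lensing.*

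*Proof.* Since $\chi_*$ is common, $\tau_A(y)\ge\tau_B(y)$. Since $y$ decreases with $\tau$, this is equivalent to

(5) $\quad y_A(\tau)\ge y_B(\tau).$

Eliminating $p$ from eq (3) gives

(6) $\quad\delta(\tau)=\delta_*+\displaystyle\int_0^\tau d\tau_1\,y(\tau_1)\Big[p_*+\frac32\int_0^{\tau_1}d\tau_2\,\delta(\tau_2)\Big].$

This is a Volterra equation with a bounded kernel, so its iteration from $\delta=\delta_*$ converges uniformly. By induction and eq (5), each iterate for A is at least the corresponding positive iterate for B. Hence $\delta_A\ge\delta_B$ at equal $\tau$, and the same follows for $p=p_*+\frac32\int\delta\,d\tau$.

Both functions increase with $\tau$, and $\tau_A(y)\ge\tau_B(y)$, so they are also ordered at equal $y$. Equal $\chi$ means equal $\tau$, so the integrands of eq (4) are ordered point by point.

If the histories differ, eq (5) is strict on an interval. The integrand of eq (4) is strictly larger there. Also $\delta_A-\delta_B\ge\int_0^\tau(y_A-y_B)\,p_B\,d\tau_1$ is positive from then on, and so is $p_A-p_B$. ∎

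This is the classical comparison argument for cooperative systems [11], and it has two immediate extensions.

First, the inequalities for $\delta$ and $p$ survive if the gravitational coupling in A is larger than $G$, because this only increases the iterates.

Second, the ordering extends to nonlinear spherical collapse. Let an overdense shell have $1-u$ times its unperturbed radius. It obeys $u'=yp$ and $p'=F(u)$, with $F(u)=\frac12[(1-u)^{-2}-(1-u)]$. On $0<u<1$ the function $F$ is positive, increasing and locally Lipschitz, so the same iteration gives $u_A\ge u_B$ until collapse. A shell with given initial infall that has collapsed by today in B has therefore also collapsed in A.

To order distances I use the crossing argument of [3].

**Lemma.** *Let $\chi_A=\chi_B$ at both ends of an interval of $y$. Suppose that, within it, $v_A\ge v_B$ below some $y_c$ and $v_A\le v_B$ above $y_c$. Then $\chi_A\le\chi_B$ on the whole interval.*

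*Proof.* The derivative of $\chi_A-\chi_B$ is $1/H_A-1/H_B$. It is first non-positive and then non-negative, and the function vanishes at both ends. ∎

Now let the distances be given at *nodes* $1=y_0<y_1<\dots<y_n=y_*$. On each interval $(y_{i-1},y_i)$, let $v_i$ be the constant density that reproduces the increment of $\chi$. I assume that these constants exist, as they do in all the examples below. They are unique, because the increment decreases strictly with the density. They define a *staircase* history S. I call a history *rising* if $v$ never decreases with time, which is the case of an emerging vacuum energy.

**Theorem 2 (rising vacuum energy).** *A rising history through the nodes exists if and only if $v_1\ge v_2\ge\dots\ge v_n$. Every such history has $v(1)\ge v_1$ and $v(y_*)\le v_n$, so that*

(7) $\quad\Delta\rho_v\ge(v_1-v_n)\,\rho_{m0}.$

*It also has $\delta\ge\delta_S$ and $p\ge p_S$ at every redshift, and $C_\ell\ge C_\ell^S$ at every multipole. The staircase attains all these bounds, and it is the only rising history through the nodes that attains the bound on the present growth or on CMB lensing. For histories that never increase with time, every inequality is reversed.*

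*Proof.* On the $i$-th interval, $v-v_i$ is non-increasing in $y$. It cannot be everywhere positive or everywhere negative, since the two distance increments agree. Hence $v(y_{i-1}+)\ge v_i\ge v(y_i-)$. This gives eq (7), and also $v_i\ge v(y_i-)\ge v(y_i+)\ge v_{i+1}$. Conversely, if the $v_i$ are so ordered, S is itself rising.

The Lemma on each interval gives $\chi\le\chi_S$, and Theorem 1 gives the rest. For histories that never increase, exchange the roles of $v$ and S. ∎

For $n=1$ the staircase is the Early model. So every non-constant rising history increases $H_0$, the growth and the CMB lensing together. Every non-constant smooth dark energy that obeys the null energy condition decreases all three.

The ladder measures distances at finite redshift, and not $H$ at $z=0$ [12]. I therefore represent it by one intermediate node $y_L=1+z_L$, at which

(8) $\quad\chi(y_L)=r\,\chi_E(y_L),\qquad r=H_{0,E}/H_{0,L}<1 .$

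The remaining distance to last scattering must then be longer than in the Early model, so $v_2<\lambda$. On the first interval, the constant $\bar v=H_{0,L}^2-M(1)$ would give

$$H^2=H_{0,L}^2+M(y)-M(1)<r^{-2}H_E^2(y),$$

and hence too long a distance. So $v_1>\bar v$, and

(9) $\quad v_1-v_2>\bar v-\lambda=H_{0,L}^2-H_{0,E}^2 .$

The right side is eq (1) in the present units. Thus no rising history attains eq (1), which is only the limit of the sharp bound (7) as $z_L\to0$.

I now drop monotonicity.

**Theorem 3 (direction of the crossing).** *A history with $H_0>H_{0,E}$ has strictly more present growth and CMB lensing than the Early model, unless $v$ is above $\lambda$ at some time and below $\lambda$ at a later time. In particular, the conclusion holds for every such history that rises to a single maximum and then falls.*

*Proof.* Since $v>\lambda$ near $y=1$ and $\chi_*$ is fixed, $v<\lambda$ somewhere. Let $y_c$ be the infimum of the points where this happens, so that $v\ge\lambda$ for $y<y_c$. Outside the stated exception, $v\le\lambda$ for $y>y_c$. The Lemma gives $\chi\le\chi_E$, and Theorem 1 applies. In the exceptional case $v$ is successively above, below and again above $\lambda$, which a single maximum does not allow. ∎

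For a positive density, the exception requires $w>-1$ followed by $w<-1$. This is opposite to the crossing favored by DESI [13].

**Theorem 4 (exact range of the growth).** *Let $v_-<v_+$ be piecewise continuous, with $M+v_-$ bounded away from zero. Consider all histories through the nodes with $v_-\le v\le v_+$, and suppose that there is at least one. Define the history "low" to equal, on each interval between nodes, first $v_+$ and then $v_-$ in order of time. Define "high" with the opposite order. The nodes determine the switching points, and every history of the class satisfies*

(10) $\quad\delta_{\rm low}\le\delta\le\delta_{\rm high},\qquad p_{\rm low}\le p\le p_{\rm high},\qquad C_\ell^{\rm low}\le C_\ell\le C_\ell^{\rm high}.$

*For each of these quantities, every value in the interval is attained.*

*Proof.* As a switching point moves across its interval, the distance increment varies continuously and strictly monotonically between the increments of $v_+$ and $v_-$. The prescribed increment lies between these two, so the switching point exists and is unique.

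On each interval $v\ge v_{\rm low}$ at small $y$ and $v\le v_{\rm low}$ at large $y$. The Lemma gives $\chi\le\chi_{\rm low}$, and likewise $\chi_{\rm high}\le\chi$. Theorem 1 gives eq (10).

Finally, the histories defined by $1/H=(1-s)/H_{\rm low}+s/H_{\rm high}$, with $0\le s\le1$, pass through the nodes and lie between $v_-$ and $v_+$. The solution of eq (6) depends continuously on $s$, so all intermediate values occur. ∎

The lower bound on the present growth does not need the floor $v_-$. If only $v\le v_+$ is known, then between two nodes $y(\tau)$ cannot fall faster than it does with $v_+$. It therefore lies above the curve that follows $v_+$ down to the next node and then *pauses* there for the remaining conformal time. The comparison at equal $\tau$ used only eq (5), so this curve bounds the present growth from below. The curve is the uniform limit of the history "low" as $M+v_-\to0$, so the bound is again sharp.

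To obtain numbers I neglect radiation, let $y_*\to\infty$ and normalize $\delta\to a$ at early times. On a stretch of constant $v$ one has $y'=-H$ and $H'=-\frac32y^2$. Eq (3) then shows that $W=Hp+\frac32y\delta$ is constant and that $(\delta/H)'=Wy/H^2$. From an earlier $y_a$ to a later $y_b$ this gives

(11) $\quad\dfrac{\delta(y_b)}{H(y_b)}=\dfrac{\delta(y_a)}{H(y_a)}+W\displaystyle\int_{y_b}^{y_a}\frac{y\,dy}{(y^3+v)^{3/2}} .$

On the earliest stretch $W=5/2$, which is Heath's solution [14]. At a jump of $v$, both $\delta$ and $p$ are continuous. During a pause, $\delta''=\frac32y\delta$ with $y$ fixed. All the numbers below come from eqs (2) and (11), evaluated by series expansion and Simpson's rule.

I take $\Omega_m=0.315$ and $H_{0,E}=67.4$ km s$^{-1}$ Mpc$^{-1}$ [15]. Then $\rho_{m0}=2.69\times10^{-27}$ kg m$^{-3}$, $\lambda=2.1746$, $\chi_*=1.8185$, and today $\delta_E=0.7878$. In eq (8) I set $r=0.92$, that is $H_{0,L}=73.3$ km s$^{-1}$ Mpc$^{-1}$.

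The table lists the lower bounds of Theorem 2. The value $z_L=0.15$ is the outer edge of the SH0ES Hubble flow sample [16]. The larger values apply if the calibrated supernova distances remain 8% below the Early ones out to that redshift. The mass $m_X$ follows from the prescription of [2], quoted in [17].

| $z_L$ | $v_1$ | $v_2$ | $\Delta\rho_v$ ($10^{-27}$ kg m$^{-3}$) | $m_X$ (meV) | $\delta/\delta_E$ at $z_L$ | $\delta/\delta_E$ today |
|---|---|---|---|---|---|---|
| $\to0$, eq (1) | 2.751 | 2.175 | 1.5 | 2.9 | 1 | 1 |
| 0.15 | 2.794 | 2.021 | 2.1 | 3.1 | 1.009 | 1.003 |
| 0.5 | 2.911 | 1.369 | 4.1 | 3.7 | 1.032 | 1.011 |
| 1 | 3.092 | −0.724 | 10.3 | 4.6 | 1.064 | 1.025 |

For non-monotonic histories I keep $z_L=0.15$. I call $v_1=2.794$ the Late density, since it is the constant that the ladder distance implies.

Consider first $0\le v\le3v_1$. The history "low" switches at $y=1.686$, $1.15$ and $1.041$. At these points and today, $\delta$ equals 0.4828, 0.6987, 0.7239 and 0.7521. The history "high" switches at $y=1.484$, $1.15$ and $1.099$, and the corresponding values are 0.6738, 0.7550, 0.7878 and 0.8125. Hence, today,

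(12) $\quad0.954<\delta/\delta_E<1.032\qquad(0\le v\le3v_1).$

Consider next $v\le2v_1$, with no floor. The limiting curve reaches $y=1.15$ with $\delta=0.6249$, and a pause of length 0.1103 raises this to 0.6994. It reaches $y=1$ with $\delta=0.7409$, and a pause of length 0.0173 raises this to 0.7532. Hence, today,

(13) $\quad\delta/\delta_E>0.955\qquad(v\le2v_1).$

The amplitude $\sigma_8$ is the rms fluctuation $\sigma(R)$ at $R=8h^{-1}$ Mpc, with $h=H_0/(100$ km s$^{-1}$ Mpc$^{-1})$. The Late value of $h$ shrinks $R$ by the factor $r$. Near this radius the standard linear spectrum has $-d\ln\sigma/d\ln R\simeq0.7$ [18]. I need only that this slope exceeds 0.6, so that the change of radius multiplies $\sigma_8$ by more than $0.92^{-0.6}=1.051$.

Since $0.954\times1.051>1$, every history covered by eq (12) or eq (13) has a larger $\sigma_8$ than the Early model. To avoid this, *the dark energy density must once have exceeded twice its Late value, and three times that value if it was never negative.*

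It remains to ask whether smoothness matters. A true vacuum energy can rise only by drawing on another component, and a natural donor is dark matter. In that case the effect on perturbations has the opposite sign.

**Theorem 5 (energy drawn from matter).** *Neglect radiation. Let a vacuum energy, homogeneous in the rest frame of matter, rise after recombination at the expense of cold dark matter that stays on geodesics [19]. At fixed $\chi_*$ one has $H_0\ge H_{0,E}$, while the present linear perturbations of the matter density and of the velocity are at most their Early values.*

*Proof.* Write $\rho_m=b\,y^3$, with $b\le1$ and $b=1$ at early times. Conservation of the total energy gives $dH^2/dy=3by^2$, so $v=H^2-y^3$ is a rising history. The background part of Theorem 2 gives $v(1)\ge\lambda$ and $y(\tau)\ge y_E(\tau)$.

Put $D=a^3\delta\rho_m$, and let $p$ be $-a^2$ times the perturbation of the velocity divergence. The continuity and Raychaudhuri equations read $D'=byp$ and $p'=\frac32D$, so $p''=\frac32by\,p$. The function $y$ solves the same equation, because $y''=\frac32by^2$. Reduction of order gives the growing mode $p=\frac52y\int_0^\tau d\tau_1/y^2$, a known solution for zero sound speed [20]. Today,

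(14) $\quad p=\tfrac52J,\qquad D=\tfrac53(1-H_0J),\qquad J=\displaystyle\int_0^{\chi_*}\frac{d\tau}{y^2}=\int_1^\infty\frac{dy}{y^2H}.$

The first form of $J$ gives $J\le J_E$, so $p\le p_E$. Next,

$$\frac{H^2}{H_E^2}=1+\frac{v-\lambda}{H_E^2}\le1+\frac{v(1)-\lambda}{H_{0,E}^2}=\frac{H_0^2}{H_{0,E}^2}.$$

The second form of $J$ then gives $H_0J\ge H_{0,E}J_E$, so $D\le D_E$. ∎

## 3. Discussion and conclusion

The estimate of [2] is a lower limit that no rising history reaches. The sharp limit is 34% higher when the ladder distance is matched at $z=0.15$. It is 6.6 times higher when the distance is matched at $z=1$, and the vacuum energy must then have been negative initially. The associated mass remains in the meV range, but it becomes a lower bound and depends on the regularization. The bounds on density and growth are independent of that regularization and of any identification with an axion.

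A smooth emerging vacuum energy also leaves a trace that no choice of its timing can remove. With a slope of 0.7 and the Late value of $h$, the three finite values of $z_L$ in the table raise $\sigma_8$ by at least about 6%, 7% and 9%. The CMB lensing power rises at every multipole. Models with a sudden jump of the vacuum energy have been studied individually [8]. Theorem 2 shows that, for given distances, they have the least growth of the whole rising class, so an upper limit on growth that excludes the staircase excludes the class. If dark matter supplies the energy, the present perturbations decrease instead, so growth data can distinguish the two mechanisms.

Compared with [6], the link between $H_0$ and $\sigma_8$ now holds for departures of any size. Crossing $w=-1$ does not suffice to break it: the crossing must have the direction of Theorem 3 and the size implied by eqs (12) and (13). These statements use no BAO data, so they are independent of the BAO obstruction discussed in [4,5], which still applies. BAO distances can be added as further nodes, and this can only narrow the bounds.

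The results have limits. They hold at fixed early Universe parameters and fixed node distances, and I have not performed a fit or propagated observational errors. The lensing statements rest on linear theory and the Limber approximation. The factors of two and three refer to $\sigma_8$; the combination $S_8\propto\sigma_8/h$ is bounded by the same theorems, but it can decrease. Weaker gravity, and dark energy that clusters otherwise than in Theorem 5, are not covered.
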